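\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title{Circular Trace Reconstruction and Shotgun Assembly\\ of Random Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In circular trace reconstruction, an unknown binary string must be recovered from copies that suffer random deletions and have no marked starting point. For a uniformly random string of length $n$, the best known bound is $n^{O(1)}$ traces. We show that $\exp((\log\log n)^{3+o(1)})$ traces suffice for every constant deletion probability $\delta<1$.

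This follows from a stronger result on \emph{shotgun assembly}, where each sample is a trace of a short window at an unknown location. Reads of length $O_\delta(\log n)$ determine the string exactly at the same quasipolylogarithmic coverage. For $\delta\le0.08$, length $(2+\eps)\log_2 n$ suffices. This constant is optimal, since it is already the threshold for noiseless reads. Deletions do have a cost in coverage: in both models, polylogarithmic coverage is not enough.
\end{abstract}

\section{Introduction}

A trace of a binary string $x$ is obtained by deleting each bit independently with probability $\delta$. Trace reconstruction asks for the number of traces that determine $x$. For constant $\delta$, the worst-case answer is now known to be quasipolynomial \cite{bvw-quasi,oai-upper} and superpolynomial \cite{oai-lower}. Random strings are much easier, and need only subpolynomially many traces \cite{pz,hppz,rubinstein}. These algorithms rely on the fact that all traces begin at the same place. They start at the left end of $x$ and use the bits already found to align the traces.

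We study what happens when there is no common starting point. In \emph{circular} trace reconstruction \cite{nr,bvw-circ}, each trace is randomly rotated, and the best bound for random strings is polynomial in $n$ \cite{nr}. In \emph{shotgun assembly}, the standard model of DNA sequencing, each sample is a window of $L$ bits from a random location. A uniformly random string can be assembled from noiseless reads once $L$ exceeds $2\log_2 n$, and not below that length \cite{dfs,mbt}. The threshold survives a moderate rate of substitution errors \cite{mrtm}. We know of no corresponding result for deletions, where correcting the reads is itself a trace reconstruction problem.

\subsection{Our Contributions}

For random strings, we show that both problems have the same kind of complexity as ordinary worst-case trace reconstruction on strings of polylogarithmic length. In the circular model, this reduces the number of traces from $n^{O(1)}$ to $\exp((\log\log n)^{3+o(1)})$. In the shotgun model, the same coverage suffices with reads of logarithmic length. For $\delta\le 0.08$ we find the critical read length exactly: it equals the noiseless one.

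Two lower bounds accompany these results. Coverage $(\log n)^{\Omega(\log\log\log n)}$ is necessary for every constant $\delta>0$. Also, the noiseless threshold cannot hold for all $\delta$: reads of length $c\log_2 n$ with $c<1/(1-\delta)$ require polynomial coverage.

All of these results concern random strings. We do not improve the \emph{worst-case} bound for circular trace reconstruction, and we leave open whether it is quasipolynomial. We also do not determine the critical read length for $\delta>0.08$, and we do not optimize running time.

\medskip\noindent{\bf Techniques:} We never align one trace to another. Instead, we test every short word for whether it occurs in $x$. Each test combines a coarse selection of reads with signed estimators that act as exact filters on the unobserved source. Worst-case trace reconstruction enters only as a black box.

\subsection{Technical Overview}

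\paragraph{Anchored segments.}
Call a word of length $k=O(\log\log n)$ an \emph{anchor}. Take two anchors $v,v'$. From one trace of a window, we can estimate a sum over all occurrences of a word $vyv'$ in the window, where each term is any bounded statistic of a trace of $y$. This replaces the missing endpoints. If each anchor occurs only a bounded number of times, we are in effect given traces from a mixture of boundedly many words $y$. Products of pairwise distinguishing statistics then identify these words.

\paragraph{Upper Bound.}
Summing this estimator over all reads would give variance of order $n$. We therefore split each read into independent traces. One of them is used to select reads that resemble a candidate window $W$, and the others are used for estimation.

Near $L=2\log_2 n$, selection cannot isolate one location, because $x$ has approximate repeats longer than the reads. It does leave only $O(1)$ locations. For each wrong location there is an anchor that occurs in $W$ and not there. Multiplying by an estimate of that anchor's count cancels the location in expectation.

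Some stretches of $x$, such as long runs, contain no usable anchor. We show that such stretches and exact repeats never combine to fill a whole read. A greedy algorithm can therefore assemble the words that we find.

\begin{theorem}[Informal version of Corollaries \ref{cor:shotgun} and \ref{cor:circular}]
For every constant $\delta<1$, a random circular string can be recovered from $\exp((\log\log n)^{3+o(1)})$ circular traces, or from reads of length $O_\delta(\log n)$ at that coverage. For $\delta\le0.08$, length $(2+\eps)\log_2n$ suffices.
\end{theorem}

\paragraph{Lower Bound.}
A random string contains a worst-case instance of logarithmic length. A read that starts inside this instance could reveal a great deal about it. We use an instance that has a run of zeros at distance exactly $L$ on each side. The reads that cut the instance can then be simulated, on average, from traces of the whole instance.

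\begin{theorem}[Informal version of Theorem \ref{thm:lower}]
For every constant $\delta>0$, both models require coverage $(\log n)^{\Omega(\log\log\log n)}$.
\end{theorem}

\subsection{Structure of the Rest of the Paper}
Section~\ref{sec:related} discusses related work, and Section~\ref{sec:defs} gives definitions. Section~\ref{sec:tools} builds the estimators. Section~\ref{sec:upper} presents and analyzes the algorithm. Section~\ref{sec:lower} proves the lower bounds and can be read independently of Sections~\ref{sec:tools} and~\ref{sec:upper}.

\subsection{Related Work}\label{sec:related}

Burudgunte, Valiant and Wang \cite{bvw-quasi} proved the first quasipolynomial bound for worst-case trace reconstruction. It was sharpened in \cite{oai-upper}, and a superpolynomial lower bound was proved in \cite{oai-lower}. We use these theorems as stated in Fact~\ref{fact:tau}. The simulation of several independent traces from one (Lemma~\ref{lem:split}) is also from \cite{bvw-quasi}.

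For random linear strings, subpolynomial bounds were proved in \cite{pz,hppz}. Rubinstein \cite{rubinstein} reduced that problem to a shifted worst-case problem of logarithmic length. The block-majority test in Lemma~\ref{lem:selector} adapts the alignment test of \cite{hppz}. Planting a hard pair inside a random string is the method of \cite{mpv,hl}. Our lower bound adds the treatment of reads that cut the planted word.

Narayanan and Ren \cite{nr} introduced the circular model and proved its polynomial average-case bound. Burudgunte, Valiant and Wang \cite{bvw-circ} showed that constant-sparse circular strings need between $\tilde\Omega(n^5)$ and $\tilde O(n^6)$ traces. Estimating substring counts by analytic continuation is due to Chen, De, Lee, Servedio and Sinha \cite{cdlss}, and Lemma~\ref{lem:anchor} extends their idea to a segment between two substrings. Mixtures of strings under deletions were first studied in \cite{ban}.

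The noiseless assembly threshold and the greedy approach to reaching it are analyzed in \cite{dfs,mbt}, and substitution noise in \cite{mrtm}. Ganguly, Mossel and R\'acz \cite{gmr} allow edit errors in the reads and obtain an approximation to the string in edit distance. We require exact recovery.

\section{Definitions}\label{sec:defs}

Logarithms are base $2$, $h$ is the binary entropy function, and $p=1-\delta\in(0,1)$ is a constant. Hidden constants may depend on $\delta$ and on the read-length constant $c$ below. The unknown string $x\in\{0,1\}^{\mathbb Z_n}$ is uniformly random. To \emph{recover} $x$ is to output one of its rotations. ``With high probability'' means with probability $1-o(1)$.

A \emph{window} is an interval $I$ of $\mathbb Z_n$, with content $x_I$. We write $x[a,b)$ for the content of $[a,b)$. A \emph{$k$-mer} is a word of length $k$, and $\occ(v,w)$ is the number of occurrences of $v$ as a contiguous substring of $w$. We write $P^q_w$ for the law of a \emph{$q$-trace} of $w$, in which each symbol is retained independently with probability $q$.

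\begin{definition}
A \emph{circular trace} is a uniformly random rotation of a $p$-trace of $x$. A \emph{read} of a window $I$ is a $p$-trace of $x_I$, given without $I$. In the \emph{shotgun model} we receive $N$ independent reads of uniformly random windows of length $L$. The \emph{coverage} is $NL/n$.
\end{definition}

We handle both models through one deterministic condition on the windows. Throughout, $\Lambda=\lceil\log^3 n\rceil$.

\begin{definition}
A multiset of nonempty windows is \emph{$(L,M)$-regular} if all its windows have length at most $\Lambda$, every window of length $L$ occurs at least $M$ times, and no window occurs more than $\Lambda M$ times.
\end{definition}

Let $\tau_q(m)$ be the least total variation distance between $P^q_a$ and $P^q_b$ over distinct $a,b\in\{0,1\}^m$. Appending zeros to both words cannot increase the distance, so $\tau_q$ is nonincreasing.

\begin{fact}[\cite{oai-upper,oai-lower}]\label{fact:tau}
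For every fixed $q\in(0,1)$,
\[
\exp\bigl(-O((\log m)^3(\log\log m)^6)\bigr)\le\tau_q(m)\le m^{-\Omega(\log\log m)}.
\]
\end{fact}

The cited theorems bound the number $T$ of traces needed to reconstruct every string of length $m$. They give this form because $1/(3\tau_q(m))\le T\le O(m/\tau_q(m)^2)$. The bound $\tau_q(m)\ge\exp(-(\log m)^{O(1)})$ of \cite{bvw-quasi} is enough for all our upper bounds, with $O(1)$ in place of the exponent $3+o(1)$.

\section{Estimating Anchored Segments}\label{sec:tools}

This section concerns a single word $w$ of length at most $\Lambda$. We first turn one trace into several independent ones.

\begin{lemma}[\cite{bvw-quasi}]\label{lem:split}
If $\prod_{i=1}^r(1-q_i)\ge1-q$, then from a $q$-trace of $w$ one can generate independent $q_1$-, \dots, $q_r$-traces of $w$.
\end{lemma}
\begin{proof}
Delete further symbols to reach retention probability $1-\prod_i(1-q_i)$. Let $S\subseteq[r]$ contain each $i$ independently with probability $q_i$. Give each surviving symbol an independent copy of $S$ conditioned on $S\ne\emptyset$. The $i$th trace consists of the symbols whose set contains $i$.
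\end{proof}

Next we estimate statistics of the segments that lie between two anchors.

\begin{lemma}\label{lem:anchor}
Fix $q\in(0,1)$. Let $v,v'$ be $k$-mers, let $\psi:\{0,1\}^*\to[-1,1]$, and let $0<\beta<1$. Put $\Phi(y)=\E_{U\sim P^q_y}\psi(U)$. There is a function $Z$, bounded by $(\Lambda2^k/\beta)^{O_q(1)}$ on words of length at most $\Lambda$, such that for every $w$ with $|w|\le\Lambda$,
\[
\Bigl|\E_{U\sim P^q_w}Z(U)-\sum_y\occ(vyv',w)\,\Phi(y)\Bigr|\le\beta .
\]
The same holds with $\occ(v,w)$ in place of the sum.
\end{lemma}
\begin{proof}
A \emph{match} in a word is a tuple of positions $i_1<\dots<i_k<j_1<\dots<j_k$ that spells $vv'$. Its \emph{middle} is the word strictly between $i_k$ and $j_1$. Its \emph{slack} is $g=(i_k-i_1)+(j_k-j_1)-2(k-1)$. For $a\in[0,1/2]$, define
\[
Y_a(U)=\sum_{\text{matches in }U}a^{g}\,\psi(\text{middle}),\qquad
F(\zeta)=\sum_{\text{matches in }w}\zeta^{g}\,\Phi(\text{middle}),
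\]
with $0^0=1$. The quantity to be estimated is $F(0)$.

A match in $w$ survives with probability $q^{2k}$. If it does, its slack becomes $\mathrm{Bin}(g,q)$, and its middle is independently replaced by a $q$-trace. Hence
\[
\E\,Y_a(U)=q^{2k}F(1-q+qa).
\]
Summing over $i_1$, $j_1$ and the $2k-2$ internal gaps gives $|Y_a|\le\Lambda^24^k$. In the same way, $|F|\le\Lambda^2(4/q)^{2k}$ on the disc $D=\{|\zeta|\le1-q/4\}$.

The interval $J=[1-q,1-q/2]$ lies in the interior of $D$. By the two-constants theorem, there is $\alpha=\alpha(q)\in(0,1)$ such that every polynomial $G$ satisfies, for every $t>0$,
\[
|G(0)|\le\|G\|_J^{\alpha}\|G\|_D^{1-\alpha}\le t^{-(1-\alpha)/\alpha}\|G\|_J+t\|G\|_D ,
\]
where the norms are suprema. By the Hahn--Banach theorem, evaluation at $0$ on real polynomials is a sum of two functionals, one bounded by each term on the right. So there is a signed measure $\nu$ on $J$, of total variation at most $t^{-(1-\alpha)/\alpha}$, with $|G(0)-\int G\,d\nu|\le t\|G\|_D$ for all such $G$. Take $t=\beta\Lambda^{-2}(q/4)^{2k}$ and
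\[
Z=q^{-2k}\int Y_{(\zeta-1+q)/q}\,d\nu(\zeta).
\]
For $\occ(v,w)$, use the same argument with tuples that spell $v$ alone.
\end{proof}

Finally, we construct statistics that vanish on a given small set of words. This is the only use of worst-case trace reconstruction in the algorithm.

\begin{lemma}\label{lem:separate}
Fix $q\in(0,1)$ and an integer $b\ge1$. There is a constant $q'>0$ for which the following holds, with $\theta=\min\{\tau_{q'}(\Lambda),q'/\Lambda\}^{2b}$. Let $Y$ be a set of at most $b$ words and let $y'\notin Y$, all of length at most $\Lambda$. Then there is $\psi:\{0,1\}^*\to[-1,1]$ such that $\Phi_{Y,y'}(w)=\E_{U\sim P^q_w}\psi(U)$ satisfies
\[
0\le\Phi_{Y,y'}\le1,\qquad \Phi_{Y,y'}=0\text{ on }Y,\qquad \Phi_{Y,y'}(y')\ge\theta .
\]
\end{lemma}
\begin{proof}
Choose $q'$ with $(1-q')^{2b}=1-q$. For each $y\in Y$, let $E_y$ be an event attaining the total variation distance between $P^{q'}_y$ and $P^{q'}_{y'}$. If $|y|=|y'|$, this distance is at least $\tau_{q'}(\Lambda)$. Otherwise it is at least $q'/\Lambda$, because the mean trace lengths differ by at least $q'$. Put
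\[
\Phi_{Y,y'}(w)=\prod_{y\in Y}\bigl(P^{q'}_w(E_y)-P^{q'}_y(E_y)\bigr)^2 .
\]
This has the three required properties. By Lemma~\ref{lem:split}, a $q$-trace of $w$ yields $2b$ independent $q'$-traces. Estimate each of the $2|Y|$ factors from its own trace and multiply the estimates. Let $\psi$ be the average of this product over the randomness of the splitting.
\end{proof}

\section{Upper Bound}\label{sec:upper}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there is $c_\delta\ge2$, with $c_\delta=2$ for $\delta\le0.08$, such that the following holds. For every $c>c_\delta$ there are constants $q'\in(0,1)$ and $C\ge1$ such that, with
\[
L=\lceil c\log n\rceil,\qquad M=\bigl\lceil(\Lambda/\tau_{q'}(\Lambda))^{C}\bigr\rceil ,
\]
one algorithm recovers $x$ with high probability from independent reads of any $(L,M)$-regular multiset of windows chosen independently of $x$.
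\end{theorem}

By Fact~\ref{fact:tau}, $M\le\exp((\log\log n)^{3+o(1)})$. In particular, the number of reads is at most $n\Lambda^2M=n^{1+o(1)}$.

Section~\ref{sec:select} shows how to select reads from boundedly many locations. Section~\ref{sec:repeats} proves the properties of $x$ that we need. Section~\ref{sec:alg} gives the algorithm and its analysis, and Section~\ref{sec:cor} applies it to the two models.

\subsection{Selecting Reads}\label{sec:select}

\begin{definition}
A \emph{selector} for retention probability $p_1$ and length $L$ is a family of sets $A_W\subseteq\{0,1\}^*$, one for each $W\in\{0,1\}^L$, with the following properties.
\begin{enumerate}
\item There is a constant $\gamma>0$ such that, for every $W$ and $\ell$, a uniformly random word of length $\ell$ lies in $A_W$ with probability at most $n^{-1-\gamma}$.
\item All but an $o(1/n)$ fraction of the words $W$ satisfy $P^{p_1}_W(A_W)\ge1/2$.
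\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:selector}
A selector exists for $p_1=0.919$ and every $L\ge2\log n$. For every fixed $p_1\in(0,1)$, there is a constant $C(p_1)$ such that a selector exists for every $L\ge C(p_1)\log n$.
\end{lemma}
\begin{proof}
For the first claim, let $A_W$ consist of the subsequences of $W$ of length at least $0.918L$. The second property holds for every $W$ by the law of large numbers. For each length $\ell\ge0.918L$, there are at most $\binom L\ell\le2^{h(0.082)L}$ such subsequences. Since $0.918-h(0.082)>0.505$, the first property holds with $\gamma=0.01$.

For the second claim, let $\lambda$ be a large constant and put $m=\lfloor\sqrt\lambda\rfloor$. Let $\sgn(w)\in\{\pm1\}$ be the majority symbol of $w$, with ties broken by the first symbol. Given $w$ of length $\lambda m$ and any word $y$, cut $w$ into $m$ blocks $w_j$ of length $\lambda$. Cut $y$ into $m$ consecutive parts $y_j$ of length $\lfloor|y|/m\rfloor$, discarding the remainder. Define
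\[
s(w,y)=\frac1m\sum_{j=1}^m\sgn(w_j)\sgn(y_j),
\]
and set $s(w,y)=0$ if $|y|<m$.

Suppose $w$ is uniform and $y$ is a $p_1$-trace of $w$. The endpoints of $y_j$ differ from those of the trace of $w_j$ by $O(\sqrt{\lambda m})=o(\lambda)$ in expectation. These endpoints depend only on the deletion pattern. So the $\pm1$ sums of the two words differ by $o(\sqrt\lambda)$ in probability, uniformly in $j$. The normalized sums of $w_j$ and of its trace converge to Gaussians with correlation $\sqrt{p_1}$. Thus $\E\,s(w,y)\to\kappa:=\frac2\pi\arcsin\sqrt{p_1}>0$ as $\lambda\to\infty$. Fix $\lambda$ so that
\[
\E\,s(w,y)\ge\kappa/2\qquad\text{and}\qquad(\lambda m+1)e^{-\kappa^2m/32}\le1/2 .
\]

Cut a prefix of $W$ into $J=\lfloor L/(\lambda m)\rfloor$ words $w^{(i)}$ of length $\lambda m$. Let $A_W$ consist of the words with a prefix $y^{(1)}\cdots y^{(J)}$ such that every $|y^{(i)}|\le\lambda m$ and $\sum_is(w^{(i)},y^{(i)})\ge\kappa J/4$.

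For a uniform word and fixed lengths $|y^{(i)}|$, the signs of the parts are independent and unbiased. By Hoeffding's inequality, the threshold is reached with probability at most $e^{-\kappa^2mJ/32}$. A union bound over the $(\lambda m+1)^J$ choices of lengths gives probability at most $2^{-J}$.

For a trace of a uniform $W$, take $y^{(i)}$ to be the trace of $w^{(i)}$. The $J$ scores are independent with mean at least $\kappa/2$, so the trace misses $A_W$ with probability at most $e^{-\kappa^2J/32}$. By Markov's inequality, at most a $2e^{-\kappa^2J/32}$ fraction of the words $W$ have $P_W^{p_1}(A_W)<1/2$. Both properties follow when $C(p_1)$ is large.
\end{proof}

If $\delta\le0.08$, set $p_1=0.919$ and $c_\delta=2$. Otherwise set $p_1=p/2$ and $c_\delta=\max\{2,C(p_1)\}$. In both cases $p_1<p$. Fix a selector and let $r=\lceil2c/\gamma\rceil$. Choose a constant $q>0$ with $(1-p_1)(1-q)^{r+1}\ge1-p$.

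By Lemma~\ref{lem:split}, we may split every read into a $p_1$-trace, called its \emph{test trace}, and $r+1$ further $q$-traces. Given $x$, all these traces are independent. Let $S_W$ be the set of reads whose test trace lies in $A_W$. An \emph{arc} will mean a window of length $3\Lambda$.

\begin{lemma}\label{lem:clusters}
With high probability, both of the following hold.
\begin{enumerate}
\item For every $W\in\{0,1\}^L$ there are at most $r$ arcs such that the window of each read in $S_W$ lies inside one of them.
\item For every window $I$ of length $L$, at least $M/4$ reads of $I$ belong to $S_{x_I}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $r+1$ reads with pairwise disjoint windows. Since $x$ is uniform, their test traces are independent and uniform given their lengths. There are at most $n^{1+\gamma/2}$ reads. So the probability that some $S_W$ contains $r+1$ such reads is at most
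\[
2^L\bigl(n^{1+\gamma/2}n^{-1-\gamma}\bigr)^{r+1}=o(1).
\]
Now take a maximal family of reads in $S_W$ with pairwise disjoint windows. It has at most $r$ members, and every window of $S_W$ meets one of their windows. Enlarging each of these by at least $\Lambda$ on both sides gives the arcs.

With high probability, all $n$ words $x_I$ satisfy $P^{p_1}_{x_I}(A_{x_I})\ge1/2$. The second claim then follows from a Chernoff bound, since $M\ge\Lambda$.
\end{proof}

\subsection{Repeats in a Random String}\label{sec:repeats}

Set
\[
\eps=\min\{1,c-2\},\qquad B=\lceil10/\eps\rceil,\qquad R=5\Lambda,\qquad k=\lceil10B\log(2R)/\eps\rceil .
\]
Thus $L\ge(2+\eps)\log n$ and $2^k=\Lambda^{O(1)}$.

\begin{definition}
A position $a$ is \emph{rare} if $x[a,a+k)$ occurs at no more than $B$ positions within distance $R$ of $a$, counting $a$ itself.
\end{definition}

We cannot insist on $B=1$. A local repeat of length $\ell$ would then spoil $2\ell$ positions at a probability cost of only $2^{-\ell}$, and the second part of the next lemma would fail for $c$ near $2$.

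\begin{lemma}\label{lem:typical}
With high probability, $x$ has the following properties.
\begin{enumerate}
\item For every window $I$ of length $L$ and every arc $K$ disjoint from $I$, some $k$-mer of $x_I$ does not occur in $x_K$.
\item No window of length $L-k$ splits into consecutive, possibly empty intervals $I_1,I_2,I_3$ such that both of the following hold: no position of $I_1\cup I_3$ is rare, and either $|I_2|\le k$ or $x_{I_2}$ also occurs at another position of $x$.
\item The positions $0$ and $L-k$ are rare.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first property, fix $I$ and $K$ and condition on $x_K$. The window $I$ contains $\lfloor L/k\rfloor$ disjoint $k$-mers. Each occurs in $x_K$ independently with probability at most $3\Lambda2^{-k}\le2^{-(1-\eps/10)k}$. The total failure probability is at most $n^22^{-(1-\eps/10)(L-k)}=o(1)$.

The third property fails with probability at most $4R2^{-k}=o(1)$.

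For the second property, fix the window and its splitting, in at most $nL^2$ ways. Cover all but fewer than $2k$ positions of $I_1\cup I_3$ by disjoint blocks of length $k$. Each block starts at a position that is not rare, so it has $B$ other occurrences within distance $R$. The number of ways to choose the locations of all these occurrences is at most $(2R)^{BL/k}\le2^{\eps L/10}$.

Each choice imposes equalities between bits of $x$, which we view as the edges of a graph on $\mathbb Z_n$. If the components have sizes $s_1,s_2,\dots$, then all the equalities hold with probability $2^{-\rho}$, where $\rho=\sum_i(s_i-1)$. Every covered position lies in a component of size greater than $B$. So $\rho$ is at least $1-1/B$ times the number of covered positions. We consider three cases.
\begin{description}
\item[Case 1:] $|I_2|\le k$. Then $\rho\ge(1-1/B)(L-4k)$.
\item[Case 2:] The other occurrence of $x_{I_2}$ starts within distance $3R$ of the start of $I_2$. There are at most $6R$ choices for it. After its equalities are added, every position of $I_2$ and every covered position lies in a component of size at least $2$. So $\rho\ge(L-3k)/2$.
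\item[Case 3:] The other occurrence starts farther away. There are at most $n$ choices for it. It is disjoint from the window and from all the other occurrences chosen, so its equalities increase $\rho$ by exactly $|I_2|$. So $\rho\ge(1-1/B)(L-3k)$.
\end{description}
Since $2^k=\Lambda^{O(1)}$ and $1/B\le\eps/10$, the total probability is at most
\[
\Lambda^{O(1)}\Bigl(n\,2^{-(1/2-\eps/10)L}+n^2\,2^{-(1-\eps/5)L}\Bigr)\le\Lambda^{O(1)}\bigl(n^{-\eps/5}+n^{-2\eps/5}\bigr)=o(1).\qedhere
\]
\end{proof}

\subsection{Our Algorithm}\label{sec:alg}

Apply Lemma~\ref{lem:separate} with $b=B^2$. This defines $q'$, $\theta$ and the functions $\Phi_{Y,y'}$. Put $\eta=\theta^2/(900r\Lambda^2)$.

A \emph{query} consists of a word $W\in\{0,1\}^L$ and $k$-mers $v,v',v_1,\dots,v_r$. It defines a nonnegative measure on words,
\begin{equation}\label{eq:mu}
\mu(y)=\sum_{\text{reads in }S_W}\occ(vyv',x_I)\prod_{j=1}^r\occ(v_j,x_I),
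\end{equation}
where $I$ denotes the window of the read. We write $\langle\mu,\Phi\rangle=\sum_y\mu(y)\Phi(y)$.

From now on, condition on $x$ and on the test traces, and assume the conclusions of Lemmas~\ref{lem:clusters} and~\ref{lem:typical}. An arc contains at most $9\Lambda^2$ windows. So for every query,
\begin{equation}\label{eq:size}
|S_W|\le9r\Lambda^3M,\qquad|\operatorname{supp}\mu|\le9r\Lambda^2 .
\end{equation}

\begin{lemma}\label{lem:estimate}
If the constant $C$ in Theorem~\ref{thm:main} is large enough, then with high probability we can estimate $\langle\mu,\Phi_{Y,y'}\rangle$ to within $\eta M$, simultaneously for all queries and all pairs $(Y,y')$ allowed in Lemma~\ref{lem:separate}.
\end{lemma}
\begin{proof}
Each read has $r+1$ unused $q$-traces. Apply Lemma~\ref{lem:anchor} with $\beta=\eta\Lambda^{-r-6}$. Use the $j$th trace to estimate $\occ(v_j,x_I)$, and the last trace to estimate $\sum_y\occ(vyv',x_I)\Phi_{Y,y'}(y)$. Multiply these $r+1$ independent estimates, and sum over $S_W$.

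The first $r$ true values are at most $\Lambda$ and the last is at most $\Lambda^2$. So each product has bias $O(\beta\Lambda^{r+2})$. By \eqref{eq:size}, the total bias is at most $\eta M/2$ for large $n$.

The products are independent across reads, and each is bounded by some $H=(\Lambda/\theta)^{O(1)}$. By Hoeffding's inequality, the sum deviates from its mean by more than $\eta M/2$ with probability at most
\[
2\exp\Bigl(-\frac{\eta^2M}{72r\Lambda^3H^2}\Bigr).
\]
Since $\Lambda/\theta\le(\Lambda/\tau_{q'}(\Lambda))^{O(1)}$, this is at most $2^{-\Lambda^2}$ when $C$ is large. There are only $2^{O(\Lambda)}$ quantities to estimate.
\end{proof}

The algorithm has two phases.

\medskip\noindent\textbf{Phase 1: find substrings.} For every query, every set $Y$ of at most $b$ words of length at most $\Lambda$, and every $y\in Y$, add $vyv'$ to a set $\mathcal Z$ if both of these tests succeed:
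\begin{enumerate}
\item[(a)] for every $y'\notin Y$ of length at most $\Lambda$, the estimate of $\langle\mu,\Phi_{Y,y'}\rangle$ is at most $\eta M$;
\item[(b)] the estimate of $\langle\mu,\Phi_{Y\setminus\{y\},y}\rangle$ is at least $\theta M/8$.
\end{enumerate}

\noindent\textbf{Phase 2: assemble.} Start with any word $s\in\mathcal Z$ of length at least $L$. Find a longest suffix of $s$ that is a proper prefix of some $z\in\mathcal Z$, and append to $s$ the next symbol of $z$. Repeat until $|s|=n$, and output $s$.

\medskip
We first show that Phase 1 makes no mistakes and finds every short substring with rare ends.

\begin{lemma}\label{lem:phase1}
Suppose all the estimates are accurate as in Lemma~\ref{lem:estimate}. Then every word of $\mathcal Z$ occurs in $x$. Moreover, $\mathcal Z$ contains $x[a,a'+k)$ whenever $a,a'$ are rare and $k\le a'-a\le L-k$.
\end{lemma}
\begin{proof}
Suppose test (a) succeeds. Since $\mu$ and $\Phi_{Y,y'}$ are nonnegative, every $y'\notin Y$ has $\mu(y')\le2\eta M/\theta$. If also $\mu(y)=0$, then only words outside $Y$ contribute to $\langle\mu,\Phi_{Y\setminus\{y\},y}\rangle$. By \eqref{eq:size}, this quantity is then at most
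\[
9r\Lambda^2\cdot2\eta M/\theta=\theta M/50 ,
\]
so test (b) fails. Thus every accepted $y$ has $\mu(y)>0$, and $vyv'$ occurs in $x$.

For the second claim, choose a window $I$ of length $L$ that contains $[a,a'+k)$. Put
\[
W=x_I,\qquad v=x[a,a+k),\qquad y=x[a+k,a'),\qquad v'=x[a',a'+k).
\]
Consider the at most $r$ arcs for $W$ given by Lemma~\ref{lem:clusters}. For each arc disjoint from $I$, the first part of Lemma~\ref{lem:typical} gives a $k$-mer of $W$ that does not occur in that arc. Let $v_1,\dots,v_r$ be $k$-mers of $W$ that include all of these.

A read from an arc disjoint from $I$ now contributes zero to \eqref{eq:mu}. Every other read in $S_W$ comes from an arc that meets $I$, so its window lies within distance $R$ of both $a$ and $a'$. In that range, $v$ and $v'$ each occur at most $B$ times. Hence $Y=\operatorname{supp}\mu$ has at most $B^2=b$ elements. The reads of $I$ itself give $\mu(y)\ge M/4$.

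For this $Y$, every quantity in test (a) is zero, and the quantity in test (b) is at least $\theta M/4$. Both tests succeed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With high probability the conclusions of Lemmas~\ref{lem:clusters}--\ref{lem:phase1} all hold. Positions $0$ and $L-k$ are rare, so $\mathcal Z$ contains a word of length $L$. Thus Phase 2 can start, and its starting word occurs in $x$.

Suppose $s$ has length at least $L$ and occurs in $x$, ending just before position $e$. We show that the next symbol appended is $x_e$. We use the second part of Lemma~\ref{lem:typical} three times.

Let $a'$ be the first rare position at or after $e$. Every window of length $L-k$ contains a rare position, so $a'-e<L-k$. Let $a$ be the first rare position at or after $a'+k-L$. The window $[a'+k-L,a')$ has length $L-k$. We split it as
\[
I_1=[a'+k-L,\min\{a,e\}),\qquad I_2=[\min\{a,e\},e),\qquad I_3=[e,a').
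\]
No position of $I_1\cup I_3$ is rare. Therefore $|I_2|>k$, which gives $a<e-k$. For the same reason, $x[a,e)$ occurs in $x$ only at position $a$.

By Lemma~\ref{lem:phase1}, $x[a,a'+k)\in\mathcal Z$. Its proper prefix $x[a,e)$ is a suffix of $s$, because $e-a\le L$. So the word $z$ chosen by Phase 2 overlaps $s$ in at least $e-a$ symbols, and this overlap ends with $x[a,e)$. Now $z$ occurs in $x$, and $x[a,e)$ occurs only once. Hence the next symbol of $z$ is $x_e$. By induction, the output is a rotation of $x$.
\end{proof}

\subsection{Shotgun Reads and Circular Traces}\label{sec:cor}

\begin{corollary}\label{cor:shotgun}
Let $\delta\in(0,1)$ and $c>c_\delta$. Shotgun reads of length $\lceil c\log n\rceil$ at coverage $\exp((\log\log n)^{3+o(1)})$ suffice to recover $x$ with high probability. For $\delta\le0.08$, this holds for every $c>2$.
\end{corollary}
\begin{proof}
Take $2Mn$ reads. By a Chernoff bound, with high probability every starting position is used between $M$ and $4M$ times. The windows are then $(L,M)$-regular, and Theorem~\ref{thm:main} applies.
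\end{proof}

For $c<2$, recovery is impossible even from noiseless reads, at any coverage \cite{dfs,mbt}. Noisy reads can be simulated from noiseless ones, so the constant $2$ is optimal.

\begin{corollary}\label{cor:circular}
For every $\delta\in(0,1)$, $\exp((\log\log n)^{3+o(1)})$ circular traces suffice to recover $x$ with high probability.
\end{corollary}
\begin{proof}
Take $L$ and $M$ from Theorem~\ref{thm:main} for retention probability $p/2$, and draw $T=\lceil8L^2M/p^2\rceil$ circular traces. Mark each symbol of each trace independently with probability $1/L$. Cut each cyclic trace at its marks, and discard the marked symbols.

In terms of $x$, each position is marked independently with probability $p/L$ in each trace. Given the marks, the pieces are independent traces of the windows between consecutive marks. Their retention probability is $p(1-1/L)/(1-p/L)\ge p/2$, which we reduce to $p/2$ by further deletions. Empty windows can be ignored, since no set $A_W$ contains the empty word.

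It remains to check regularity. Some trace has $\Lambda$ consecutive unmarked positions of $x$ with probability at most $Tn(1-p/L)^\Lambda=o(1)$. Each window occurs at most $T\le\Lambda M$ times. A fixed window of length $L$ arises in a given trace with probability $(p/L)^2(1-p/L)^L\ge p^2/(4L^2)$. By a Chernoff bound, all such windows arise at least $M$ times with high probability.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first show that the dependence on worst-case trace reconstruction is necessary. The following lemma controls the reads that cut a word in two.

\begin{lemma}\label{lem:cut}
For $a\in\{0,1\}^m$, let $K_a=\sum_{s=0}^{m-1}P^p_{a[0,s)}\otimes P^p_{a[s,m)}$. Then for all $a,b\in\{0,1\}^m$,
\[
\|K_a-K_b\|_1\le(m/p)\,\|P^p_a-P^p_b\|_1 .
\]
\end{lemma}
\begin{proof}
Given a trace $U$ of $a$, form a measure on pairs of words as follows. For each position $j$ of $U$, put weight $1$ on $(U_{<j},U_{\ge j})$ and weight $\delta/p$ on $(U_{<j},U_{>j})$. The total mass is at most $m/p$.

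Group the terms by the position $s$ of $a$ that produced $U_j$. That position is retained with probability $p$. So in expectation, its two terms are the parts of $P^p_{a[0,s)}\otimes P^p_{a[s,m)}$ in which $a_s$ is retained and deleted, respectively. Thus $K_a$ is the image of $P^p_a$ under a linear map that does not depend on $a$ and has $\ell^1$ norm at most $m/p$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $m=\lfloor(\log n)/10\rfloor$ and let $n$ be large. Recovering $x$ with probability $2/3$ requires at least $1/(4\tau_p(m))$ circular traces. In the shotgun model with $\log n\le L\le n/3$, it requires coverage at least $p/(12\tau_p(m))$. Both bounds are $(\log n)^{\Omega(\log\log\log n)}$.
\end{theorem}
\begin{proof}
Let $a,b\in\{0,1\}^m$ attain $\tau=\tau_p(m)$. In the circular model, set $L=\lceil\log n\rceil$ for the purposes of this proof. Call $t$ a \emph{site} if
\[
x[t,t+m)\in\{a,b\},\qquad x[t-L,t-L+m)=x[t+L,t+L+m)=0^m .
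\]
Greedily choose a list of at least $n/(10m)$ positions $t$ whose triples of windows are all disjoint. Each is a site independently with probability at least $n^{-0.3}$, so with high probability the list contains a site.

Let $x'$ be obtained from $x$ by exchanging $a$ and $b$ at the first site $t$ of the list. The map $x\mapsto x'$ is an involution on the strings that have such a site. If $x'$ is a rotation of $x$, then $x$ agrees with a nontrivial rotation of itself in all but $m$ positions, which has probability $o(1)$. So success probability $2/3$ requires that, for some such pair $x,x'$, the data have total variation distance at least $1/4$.

One circular trace contributes distance at most $\tau$. This proves the first bound.

For a shotgun read, we may assume that $x[t,t+m)=a$. There are three kinds of relevant starting positions.
\begin{itemize}
\item The $L-m$ starts in $[t-L+m,t)$ give windows that contain the whole planted word. Each contributes distance at most $\tau$.
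\item The start $t+s$, for $0\le s<m$, gives the content $a[s,m)\,x[t+m,t+L)\,0^s$. The number of retained zeros in the last part has the same law as the length of a trace of $a[0,s)$. So the sum of these $m$ laws is the image of $K_a$ under a Markov kernel that is the same for $x$ and $x'$. By Lemma~\ref{lem:cut}, these starts together contribute at most $m\tau/p$.
\item The start $t-L+s$, for $0\le s<m$, gives the content $0^{m-s}\,x[t-L+m,t)\,a[0,s)$. By the same argument, these starts together contribute at most $m\tau/p$.
\end{itemize}
All other windows have the same content in $x$ and $x'$. Each start has probability $1/n$, so one read contributes at most $(L+2m/p)\tau/n\le3L\tau/(pn)$. Therefore $NL/n\ge p/(12\tau)$. The last sentence of the theorem follows from Fact~\ref{fact:tau}.
\end{proof}

Finally, we show that the constant $c_\delta$ must exceed $2$ when $\delta>1/2$.

\begin{proposition}
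Let $L=\lceil c\log n\rceil$ with $cp<1$. Recovering $x$ with probability $2/3$ from shotgun reads requires coverage $n^{\Omega(1)}$.
\end{proposition}
\begin{proof}
The length $\ell$ of a read is independent of $x$. Given $\ell$, the read is marginally uniform on $\{0,1\}^\ell$. Its mutual information with $x$, in nats, is at most the expected $\chi^2$ divergence of its law given $x$ from the uniform law. This equals
\[
\frac1{n^2}\sum_{i,i'}\bigl(2^\ell\Pr[U_i=U'_{i'}]-1\bigr).
\]
Here $U_i$ and $U'_{i'}$ are reads of length $\ell$ from the windows starting at $i$ and $i'$, independent given $x$. The terms with disjoint windows vanish, so the sum is at most $2L2^\ell/n$.

By a Chernoff bound, $\ell\le\frac{1+cp}2\log n$ except with probability $n^{-\Omega(1)}$. A read never carries more than $L$ bits. So each read has mutual information $n^{-\Omega(1)}$ with $x$. The reads are independent given $x$, and by Fano's inequality they must carry $\Omega(n)$ bits in total. Hence $N\ge n^{1+\Omega(1)}$.
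\end{proof}

\begin{thebibliography}{99}
\bibitem{ban} F. Ban, X. Chen, A. Freilich, R. Servedio and S. Sinha. Beyond trace reconstruction: population recovery from the deletion channel. FOCS 2019.
\bibitem{bvw-circ} A. Burudgunte, P. Valiant and H. Wang. New bounds for circular trace reconstruction. ITCS 2026.
\bibitem{bvw-quasi} A. Burudgunte, P. Valiant and H. Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.
\bibitem{cdlss} X. Chen, A. De, C. H. Lee, R. Servedio and S. Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. SODA 2021.
\bibitem{dfs} M. Dyer, A. Frieze and S. Suen. The probability of unique solutions of sequencing by hybridization. \emph{Journal of Computational Biology}, 1994.
\bibitem{gmr} S. Ganguly, E. Mossel and M. R\'acz. Sequence assembly from corrupted shotgun reads. ISIT 2016.
\bibitem{hl} N. Holden and R. Lyons. Lower bounds for trace reconstruction. \emph{Annals of Applied Probability}, 2020.
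\bibitem{hppz} N. Holden, R. Pemantle, Y. Peres and A. Zhai. Subpolynomial trace reconstruction for random strings and arbitrary deletion probability. \emph{Mathematical Statistics and Learning}, 2020.
\bibitem{mpv} A. McGregor, E. Price and S. Vorotnikova. Trace reconstruction revisited. ESA 2014.
\bibitem{mbt} A. Motahari, G. Bresler and D. Tse. Information theory of DNA shotgun sequencing. \emph{IEEE Transactions on Information Theory}, 2013.
\bibitem{mrtm} A. Motahari, K. Ramchandran, D. Tse and N. Ma. Optimal DNA shotgun sequencing: noisy reads are as good as noiseless reads. ISIT 2013.
\bibitem{nr} S. Narayanan and M. Ren. Circular trace reconstruction. ITCS 2021.
\bibitem{oai-upper} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, \texttt{github.com/openai/math}, October 2026.
\bibitem{oai-lower} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, \texttt{github.com/openai/math}, September 2026.
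\bibitem{pz} Y. Peres and A. Zhai. Average-case reconstruction for the deletion channel: subpolynomially many traces suffice. FOCS 2017.
\bibitem{rubinstein} I. Rubinstein. Average-case to (shifted) worst-case reduction for the trace reconstruction problem. ICALP 2023.
\end{thebibliography}

\end{document}
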